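\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N_0}
\newcommand{\ut}{\underline t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Solvable SNS with a bulk drift]{Solvable stationary non equilibrium states\\ with a bulk drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary driven $q$-Hahn process, which is the asymmetric deformation of the harmonic model. Its invariant measure was known in the symmetric limit and for spin $1/2$. We compute it for every spin, every asymmetry and all values of the reservoir parameters, as the marginal of an explicit positive measure on pairs of configurations. We prove that it is a convex combination of products of equilibrium marginals if and only if the ratio of the reservoir parameters lies in one of two geometric sequences. The solution extends to reservoirs with two parameters each and to a continuous asymmetric model of heat conduction. The proof shows that the generator is symmetric for a bilinear form of Hankel type. As an application, we show that the drift confines the correlations to a boundary layer.
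\end{abstract}

\maketitle

\section{Introduction}

A lattice gas that exchanges particles with two different reservoirs relaxes to a stationary non equilibrium state (SNS). No analogue of the Gibbs formula describes such a state, and much of what is known about it comes from a short list of solvable models.

At the \emph{macroscopic} level, the fluctuations of diffusive systems are described by Macroscopic Fluctuation Theory \cite{MFT}. For the Kipnis--Marchioro--Presutti model this description suggests that the SNS is a local equilibrium with a random temperature profile, and this was proved in \cite{DFG}.

At the \emph{microscopic} level, the reference example is the open exclusion process, solved for every asymmetry by the matrix product ansatz \cite{DEHP}. Its counterpart with unbounded occupation numbers is the harmonic model, which depends on a spin $s>0$ and has a continuous version \cite{FGK,FFG}. The SNS of the harmonic model was first computed in \cite{FG}. For $s=1/2$, Carinci, Franceschini, Gabrielli, Giardin\`a and Tsagkarogiannis \cite{CFGGT} showed that it is a mixture of products of geometric laws (exponential laws in the continuous case) whose means are uniform order statistics. For general $s$ the mixing measure is an ordered Dirichlet law \cite{CFFGR,GRT}; see also \cite{Fr2} for a matrix product form. Recently van Tol \cite{vT} found asymmetric edge weights that leave this SNS unchanged, as well as asymmetric models whose SNS is a mixture of measures with a single shock.

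The integrable asymmetric deformation of the harmonic model is the $q$-Hahn process \cite{SW,Pov,BC}. Frassek \cite{Fr} equipped it with integrable reservoirs. For $s=1/2$, Frassek and Sz\'ecs\'enyi \cite{FS} wrote its SNS as an iterated Jackson integral, that is, as a signed combination of product measures. To our knowledge no formula was available for the other spins.

In this paper we solve the model on its whole range of parameters (Theorem \ref{th1}). The SNS is the first layer of a positive measure on two layers of particles. The formula contains those of \cite{CFGGT,CFFGR} as limits and, by uniqueness, agrees with that of \cite{FS} when $s=1/2$. We then decide exactly when the mixture structure of \cite{CFGGT} survives the drift: this happens on two sequences of lines in the plane of the reservoir parameters, and nowhere else (Theorem \ref{th2}). Next we introduce reservoirs with two parameters each, as many as in the open exclusion process, and solve the resulting six parameter model (Theorem \ref{th3}). Finally we treat the continuous version (Theorem \ref{th4}).

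As for the method, we pass to generating functions, where the generator becomes a sum of one-site operators. This step and the use of a spatial Markov property are in the spirit of \cite{CFGGT,GRT,vT}. We replace the mixing measure by a linear functional whose moments are polynomials in the reservoir parameters, and we prove that the generator is symmetric for the associated bilinear form. It is enough to check this on one sequence of lines, where it reduces to detailed balance for a finite Markov chain. The only special identity needed is due to Corwin \cite{Cor}. Related ideas for other models are the finite dimensional representations and the reverse duality of the exclusion process \cite{MS,Sch}, the signed measures of \cite{WWY}, and the two-layer measures of \cite{BCY}. Higher spin models with bounded occupation numbers are treated in \cite{Yang}.

\section{The discrete $q$-Hahn model with arbitrary spin}\label{sec2}

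\subsection{The model}
Fix $0<q<1$ and $s>0$, and set $\nu=q^{2s}$. We write $(z)_n=\prod_{i=0}^{n-1}(1-zq^i)$ for $n\in\N\cup\{\infty\}$. For $0<\alpha<1$ let
\[
w_\alpha(n)=\frac{(\alpha)_n}{(q)_n},\qquad
g_\alpha(z)=\sum_{n\ge0}w_\alpha(n)z^n=\frac{(\alpha z)_\infty}{(z)_\infty},\qquad
r_\alpha(n,k)=\frac{w_\alpha(n-k)}{(1-q^k)\,w_\alpha(n)},
\]
where the second formula is the $q$-binomial theorem. Note that $(\alpha)_\infty\le w_\alpha(n)\le 1/(q)_\infty$. We omit the index when $\alpha=\nu$.

The state space is $\Omega_N=\N^{\{1,\dots,N\}}$, and $\delta_x$ is the configuration with a single particle at $x$. The reservoirs have parameters
\[
0<a<1,\qquad 0<b<1/\nu .
\]
The generator is $L_N=L_N^{\rm bulk}+L_N^{A}+L_N^{B}$, where
\begin{align}
L_N^{\rm bulk}f(\eta)={}&\sum_{x=1}^{N-1}\sum_{k=1}^{\eta_x}r(\eta_x,k)\,[f(\eta-k\delta_x+k\delta_{x+1})-f(\eta)]\nonumber\\
&+\sum_{x=2}^{N}\sum_{k=1}^{\eta_x}\nu^k r(\eta_x,k)\,[f(\eta-k\delta_x+k\delta_{x-1})-f(\eta)],\label{bulk}\\
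L_N^{A}f(\eta)={}&\sum_{k=1}^{\eta_1}\nu^kr(\eta_1,k)[f(\eta-k\delta_1)-f(\eta)]+\sum_{k\ge1}\frac{a^k}{1-q^k}[f(\eta+k\delta_1)-f(\eta)],\nonumber\\
L_N^{B}f(\eta)={}&\sum_{k=1}^{\eta_N}r(\eta_N,k)[f(\eta-k\delta_N)-f(\eta)]+\sum_{k\ge1}\frac{(\nu b)^k}{1-q^k}[f(\eta+k\delta_N)-f(\eta)].\nonumber
\end{align}
This is the model of \cite{Fr}, whose boundary parameters are $a$ and $\nu b$. As $q\to1$, the rates of $(1-q)L_N$ converge to those of the harmonic model of spin $s$.

For $\ut\in[0,1)^N$ we write $\ut^\eta=\prod_xt_x^{\eta_x}$, $|\eta|=\sum_x\eta_x$, $w(\eta)=\prod_xw(\eta_x)$ and $G(\ut)=\prod_xg(t_x)$. The products of equilibrium marginals are
\[
\pi_{\ut}(\eta)=\prod_{x=1}^N\pi_{t_x}(\eta_x)=\frac{w(\eta)\,\ut^\eta}{G(\ut)} .
\]
For $s=1/2$ the marginals $\pi_t$ are geometric.

\subsection{Invariant measure}
For $0<\alpha,\beta<1$, the $q$-Hahn distribution on $\{0,\dots,n\}$ is
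\[
\varphi_{\alpha,\beta}(j\,|\,n)=\beta^j\,\frac{w_\alpha(j)\,w_\beta(n-j)}{w_{\alpha\beta}(n)} .
\]
We attach a parameter $\kappa_x\in(0,1)$ to each edge $\{x,x+1\}$, $0\le x\le N$, and set $\gamma_x=\kappa_x\cdots\kappa_N$ and $\gamma_{N+1}=1$. \emph{Except in Sections \ref{sec5} and \ref{sec6}, all the $\kappa_x$ are equal to $\nu$}, so that $\gamma_x=\nu^{N+1-x}$. For $\zeta\in\Omega_N$ define
\begin{equation}\label{D}
D_N(\zeta)=\sum_{\underline j}a^{|\zeta|-|\underline j|}\,b^{|\underline j|}\prod_{x=1}^N\varphi_{\kappa_{x-1},\gamma_x}(j_x\,|\,n_x),
\qquad n_x=\zeta_x+\sum_{y>x}(\zeta_y-j_y),
\end{equation}
where the sum is over $0\le j_x\le n_x$. One can think of a carrier that goes from site $N$ to site $1$. At site $x$ it loads $\zeta_x$ particles and then drops a $q$-Hahn distributed part $j_x$ of its load $n_x$. Each dropped particle has weight $b$, and each particle still on board at the end has weight $a$.

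\begin{theorem}\label{th1}
For all $N\ge1$, $0<q<1$, $s>0$, $0<a<1$ and $0<b<1/\nu$, the process with generator $L_N$ does not explode, and its unique invariant probability measure is
\begin{equation}\label{main}
\mu_N(\eta)=\frac1{Z_N}\sum_{\xi\in\Omega_N}w(\eta)\,w(\xi)\,D_N(\eta+\xi),
\end{equation}
where $Z_N<\infty$ is the normalization.
\end{theorem}

\begin{theorem}\label{th2}
There is a probability measure $\Lambda$ on $[0,1)^N$ such that $\mu_N=\int\pi_{\ut}\,\Lambda(d\ut)$ if and only if, for some $m\in\N$,
\[
b=q^ma\qquad\text{or}\qquad a=q^m\nu^{N+1}b .
\]
In these cases $\Lambda$ has finite support.
\end{theorem}

We prove Theorem \ref{th1} in Section \ref{sec3}, first for one site and then for $N$ sites, and Theorem \ref{th2} in Section \ref{sec4}.

\section{Proof of Theorem \ref{th1}}\label{sec3}

We begin with a standard criterion, in a form that allows signs.

\begin{lemma}\label{chain}
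Let $L$ be an irreducible rate matrix on $\Omega_N$ with finite exit rates $c(\eta)$. Let $\tilde\mu\neq0$ be a real function with $\sum_\eta|\tilde\mu(\eta)|(1+c(\eta))<\infty$ and $\tilde\mu L=0$. Then the process does not explode, and $\tilde\mu$ is a multiple of its unique invariant probability measure.
\end{lemma}

\begin{proof}
The function $p=\tilde\mu c$ is summable and invariant for the jump chain $P$. We have $|p|\le|p|P$, with equal total masses, so $|p|$ is invariant too. The positive and negative parts of $p$ are then invariant, and by irreducibility one of them vanishes. Hence the jump chain is positive recurrent, which gives non-explosion and uniqueness.
\end{proof}

Define a linear functional on polynomials in one variable $t$ by
\begin{equation}\label{B}
\cB^{\alpha,\beta}_{u,v}[t^n]=\sum_{j=0}^n\varphi_{\alpha,\beta}(j\,|\,n)\,u^{n-j}v^j .
\end{equation}
Put $t_0=a$ and $t_{N+1}=b$. Given a polynomial $F(t_1,\dots,t_N)$, apply $\cB^{\kappa_{x-1},\gamma_x}_{t_{x-1},b}$ in the variable $t_x$, successively for $x=N,N-1,\dots,1$, and call the result $\la F\ra$. Then $\la\ut^\zeta\ra=D_N(\zeta)$. Since $\varphi_{\alpha,\beta}(j|n)\le C\beta^j$ and $\gamma_x\le\kappa_N$,
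\begin{equation}\label{bound}
D_N(\zeta)\le C(1+|\zeta|)^N\rho_0^{|\zeta|},\qquad \rho_0:=\max\{a,\kappa_Nb\}<1 .
\end{equation}
Let $\cA_\rho$ be the space of holomorphic functions on the open polydisc of radius $\rho$, with locally uniform convergence. By \eqref{bound}, $\la\cdot\ra$ extends continuously to $\cA_\rho$ for every $\rho>\rho_0$. Formula \eqref{main} becomes
\begin{equation}\label{main2}
\mu_N(\eta)=\frac{w(\eta)\la\ut^\eta G\ra}{\la G^2\ra}=\frac{\la\pi_{\ut}(\eta)\,G^2\ra}{\la G^2\ra}.
\end{equation}

We next write the generator in terms of generating functions. Set $\hat f(\ut)=\sum_\eta w(\eta)\ut^\eta f(\eta)$. For a matrix $M$, define $\hat M$ by $\hat M\hat f=\widehat{Mf}$ for finitely supported $f$. Let
\[
\Phi(z)=\sum_{k\ge1}\frac{z^k}{1-q^k}=-z\partial_z\log(z)_\infty
\]
and introduce the operators
\begin{align*}
A^-_{\kappa,u}t^n&=\sum_{k=1}^nr_\kappa(n,k)\,(u^kt^{n-k}-t^n),\\
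A^+_{\kappa,v}t^n&=\sum_{k=1}^n\kappa^kr_\kappa(n,k)\,(v^kt^{n-k}-t^n).
\end{align*}
From the definition of $r_\kappa$,
\begin{equation}\label{Ag}
\begin{aligned}
A^-_{\kappa,u}\,g_\kappa(zt)&=[\Phi(zu)-\Phi(zt)]\,g_\kappa(zt),\\
A^+_{\kappa,v}\,g_\kappa(zt)&=[\Phi(\kappa zv)-\Phi(\kappa zt)]\,g_\kappa(zt).
\end{aligned}
\end{equation}
Since $t\partial_t\log g_\kappa(t)=\Phi(t)-\Phi(\kappa t)$, this gives
\begin{equation}\label{pm}
A^+_{\kappa,v}=A^-_{\kappa,\kappa v}+t\partial_t .
\end{equation}
We write $A_x^-=A^-_{\kappa_{x-1},t_{x-1}}$ and $A_x^+=A^+_{\kappa_x,t_{x+1}}$, both acting in the variable $t_x$. The rates $r_\kappa(n,k)$ are bounded, so these operators are continuous on $\cA_\rho$ for $\rho>\rho_0$. We claim that
\begin{equation}\label{hatL}
\hat L_N=\sum_{x=1}^N(A_x^-+A_x^+)+V,\qquad V=\Phi(\nu t_1)+\Phi(t_N)-\Phi(a)-\Phi(\nu b).
\end{equation}
To see this, shift the summation variable in each gain term and use
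\[
w(n)\,r(n,k)\,w(n')=w(n-k)\,w(n'+k)\,r(n'+k,k).
\]
Jumps from $x-1$ to $x$ give the positive terms of $A_x^-$, and jumps from $x+1$ to $x$ give those of $A_x^+$. The injections give the positive terms of $A_1^-$ and $A_N^+$. The removals give multiplication by $\Phi(\nu t_1)+\Phi(t_N)$. The loss terms of jumps and removals add up to the negative terms of all the $A_x^\pm$, and those of the injections are $-\Phi(a)-\Phi(\nu b)$.

By \eqref{Ag}, the sum in $\hat L_NG$ telescopes and cancels $VG$, so $\hat L_NG=0$. We shall prove that
\begin{equation}\label{sym}
\la F_1\,\hat L_NF_2\ra=\la F_2\,\hat L_NF_1\ra\qquad\text{for all }F_1,F_2\in\cA_1 .
\end{equation}
This implies the theorem. Indeed, for finitely supported $f$,
\[
\sum_\eta w(\eta)\la\ut^\eta G\ra\,L_Nf(\eta)=\la G\,\hat L_N\hat f\ra=\la\hat f\,\hat L_NG\ra=0 .
\]
The weights $w(\eta)\la\ut^\eta G\ra$ are positive and decay exponentially by \eqref{bound}, while the exit rates grow at most linearly. Hence Lemma \ref{chain} applies.

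\subsection{The case $N=1$}
We use Corwin's identity \cite[Proposition 1.2]{Cor}: for $0<\alpha,\beta<1$ and $m,n\in\N$,
\begin{equation}\label{cor}
\sum_{j=0}^n\varphi_{\alpha,\beta}(j\,|\,n)\,q^{jm}=\sum_{j=0}^m\varphi_{\alpha,\beta}(j\,|\,m)\,q^{jn}.
\end{equation}
It says that the functional \eqref{B} is a probability measure when $v=uq^m$:
\begin{equation}\label{res}
\cB^{\alpha,\beta}_{u,uq^m}[F]=\sum_{j=0}^m\varphi_{\alpha,\beta}(j\,|\,m)\,F(uq^j).
\end{equation}
Keep $\alpha\beta=\kappa$ fixed and let $k\ge1$. As $\alpha\to1$ we have $\varphi_{\alpha,\beta}(k|n)/(1-\alpha)\to\kappa^kr_\kappa(n,k)$. As $\beta\to1$ we have $\varphi_{\alpha,\beta}(n-k|n)/(1-\beta)\to r_\kappa(n,k)$. Taking the first limit in \eqref{cor}, and the second after multiplying \eqref{cor} by $q^{-mn}$, we find that
\begin{equation}\label{cor2}
\sum_{k=1}^n\kappa^kr_\kappa(n,k)(q^{km}-1)\qquad\text{and}\qquad\sum_{k=1}^nr_\kappa(n,k)(q^{-km}-1)
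\end{equation}
are both symmetric in $(m,n)$. Identities of this kind underlie the duality of \cite{BC}.

The factors $H$ and $K$ in the next lemma are needed only in Section \ref{sec6}.

\begin{lemma}\label{one}
For all $u,v$ and all polynomials $F_1,F_2,H,K$, the quantity
\[
\cB^{\alpha,\beta}_{u,v}\Big[F_1K\,A^-_{\alpha,u}(HF_2)+F_1H\,A^+_{\beta,v}(KF_2)\Big]
\]
is symmetric in $F_1,F_2$.
\end{lemma}

\begin{proof}
The quantity is a polynomial in $(u,v)$, so we may assume that $u>0$ and $v=uq^m$ with $m\in\N$. For $0\le j\le m$, the symmetry of \eqref{cor2} gives, first for monomials and then for every polynomial $F$,
\begin{align*}
A^-_{\alpha,u}F(uq^j)&=\sum_{k=1}^jr_\alpha(j,k)\,[F(uq^{j-k})-F(uq^j)],\\
A^+_{\beta,v}F(uq^j)&=\sum_{k=1}^{m-j}\beta^kr_\beta(m-j,k)\,[F(uq^{j+k})-F(uq^j)].
\end{align*}
These rates satisfy detailed balance: for $i<j$,
\[
\varphi_{\alpha,\beta}(j|m)\,r_\alpha(j,j-i)=\frac{\beta^jw_\alpha(i)\,w_\beta(m-j)}{(1-q^{j-i})\,w_{\alpha\beta}(m)}=\varphi_{\alpha,\beta}(i|m)\,\beta^{j-i}r_\beta(m-i,j-i).
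\]
Call this number $c_{ij}$. By \eqref{res}, the gain terms contribute
\[
\sum_{i<j}c_{ij}\,H(uq^i)K(uq^j)\,\big[F_1(uq^j)F_2(uq^i)+F_1(uq^i)F_2(uq^j)\big].
\]
This is symmetric in $F_1,F_2$, and the loss terms depend only on the product $F_1F_2$.
\end{proof}

For $N=1$ we have $\la\cdot\ra=\cB^{\nu,\nu}_{a,b}$, and $V$ is a multiplication operator. Lemma \ref{one} with $H=K=1$ gives \eqref{sym} for polynomials, and continuity extends it to $\cA_1$.

\subsection{The general case}
We allow arbitrary edge parameters here. Suppose that $b=aq^m$. Iterating \eqref{res}, we see that $\la\cdot\ra$ is the expectation for
\begin{equation}\label{law}
t_x=aq^{m_0+\dots+m_{x-1}},\qquad
\mathbb P(m_0,\dots,m_N)=\frac1{w_{\gamma_0}(m)}\prod_{x=0}^Nw_{\kappa_x}(m_x)\,\gamma_{x+1}^{m_x},
\end{equation}
where $m_x\in\N$ and $m_0+\dots+m_N=m$. Given all the $t_y$ with $y\ne x$, the sum $M=m_{x-1}+m_x$ is fixed and $m_{x-1}$ has law $\varphi_{\kappa_{x-1},\kappa_x}(\cdot\,|M)$. By \eqref{res} again, for every polynomial $F$,
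\begin{equation}\label{markov}
\la F\ra=\big\la\cB^{\kappa_{x-1},\kappa_x}_{t_{x-1},t_{x+1}}[F]\big\ra ,
\end{equation}
where the inner functional acts in $t_x$. Both sides are polynomials in $b$, so \eqref{markov} holds for every $b$. We now apply Lemma \ref{one} in the variable $t_x$ and extend by continuity. It follows that, for $\rho>\rho_0$ and $F_1,F_2,H,K\in\cA_\rho$,
\begin{equation}\label{symx}
\big\la F_1K\,A_x^-(HF_2)+F_1H\,A_x^+(KF_2)\big\ra\quad\text{is symmetric in }F_1,F_2 .
\end{equation}
Taking $H=K=1$ and summing over $x$ gives \eqref{sym}. This proves Theorem \ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec4}

We need two properties of the functional \eqref{B}:
\begin{align}
\cB^{\alpha,\beta}_{u,v}&=\cB^{\beta,\alpha}_{\beta v,\,u/\alpha},\label{flip}\\
\cB^{\alpha,\beta}_{u,v}[(u-t)F]&=\frac{\beta(1-\alpha)}{1-\alpha\beta}\,(u-v)\,\cB^{q\alpha,\beta}_{qu,v}[F].\label{shift}
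\end{align}
The first follows by replacing $j$ with $n-j$ in \eqref{B}. The second is polynomial in $(u,v)$. For $v=uq^m$ with $m\ge1$ it follows from \eqref{res} and
\[
(1-q^j)\,\varphi_{\alpha,\beta}(j|m)=\frac{\beta(1-\alpha)}{1-\alpha\beta}\,(1-q^m)\,\varphi_{q\alpha,\beta}(j-1|m-1),\qquad 1\le j\le m .
\]

\emph{Sufficiency.} If $b=q^ma$, then $\la\cdot\ra$ is the probability measure \eqref{law}. If $u=q^m\alpha\beta v$, then \eqref{flip} and \eqref{res} show that $\cB^{\alpha,\beta}_{u,v}$ is a probability measure on the points $q^j\beta v$, $0\le j\le m$. Hence, if $a=q^m\gamma_0b$, induction on $x$ shows that $\la\cdot\ra$ is a probability measure under which $t_x\in\{q^j\gamma_xb:0\le j\le m\}$. In both cases \eqref{main2} exhibits $\mu_N$ as a finite mixture, with $\Lambda$ equal to this measure tilted by $G^2$.

\emph{Necessity.} Suppose that $\mu_N=\int\pi_{\ut}\,\Lambda(d\ut)$. By \eqref{main2}, the positive measure $G^{-1}\Lambda$ has moments $\la\ut^\eta G\ra/Z_N$. By \eqref{bound}, it is therefore carried by $[0,\rho_0]^N$. Thus $\la FG\ra=Z_N\int FG^{-1}d\Lambda$ for every $F\in\cA_1$. Since $1/G\in\cA_1$, we obtain $\la F\ra=Z_N\int FG^{-2}d\Lambda$. In particular $\cB^{\nu,\nu^N}_{a,b}$, which is the restriction of $\la\cdot\ra$ to functions of $t_1$, is given by a positive measure on $[0,\infty)$.

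It remains to show that if $u,v>0$ and $\cB^{\alpha,\beta}_{u,v}$ is given by a positive measure on $[0,\infty)$, then $v\in q^{\N}u$ or $u\in q^{\N}\alpha\beta v$. Put $u'=\beta v$ and $v'=u/\alpha$, and label the functional by $(u,v;u',v')$. By \eqref{flip}, the two pairs play symmetric roles. The growth of the moments shows that the measure is carried by $[0,\max\{u,u'\}]$.

If $u\ge u'$, multiplying the measure by $u-t$ keeps it nonnegative. Then \eqref{shift} with $F=1$ gives $u\ge v$. Moreover, if $u>v$, the functional with label $(qu,v;u',v')$ is again a positive measure. Symmetrically, if $u'\ge u$, then either $u'=v'$, or $u'>v'$ and the functional with label $(u,v;qu',v')$ is a positive measure.

We iterate this step. It multiplies the larger of $u,u'$ by $q$ and leaves $v,v'$ unchanged. At every step $\max\{u,u'\}\ge\min\{v,v'\}>0$, so the iteration must stop. In terms of the initial values, this means that $q^mu=v$ or $q^m\beta v=u/\alpha$ for some $m\in\N$. This proves Theorem \ref{th2}.

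\section{Reservoirs with two parameters}\label{sec5}

\subsection{The model}
For $a>0$ and $0<\kappa<1$, let $J=J_{a,\kappa}$ be the tridiagonal matrix on $\N$ with
\[
J(n,n+1)=a(1-\nu q^n),\quad J(n,n-1)=\kappa(1-q^n),\quad J(n,n)=(\nu a+\kappa)q^n .
\]
Up to normalization, it is the Jacobi matrix of the Al-Salam--Chihara polynomials, and $J-(a+\kappa)$ generates a birth and death chain. Define
\begin{equation}\label{R}
R_{a,\kappa}=\sum_{j\ge0}(1-a\kappa q^{2j})\sum_{l\ge1}\frac{q^{jl}J^l}{(1+a\kappa q^{2j})^{l+1}} .
\end{equation}
We fix parameters
\[
0<a,\kappa_A,\kappa_B<1,\qquad 0<b<1/\max\{\nu,\kappa_B\},
\]
keep the bulk generator \eqref{bulk}, and change the reservoirs as follows. For $n'\neq n$,
\begin{equation}\label{newrates}
\begin{aligned}
&\eta_1\text{ jumps from $n$ to $n'$ at rate }R_{a,\kappa_A}(n,n'),\\
&\eta_N\text{ jumps from $n$ to $n'$ at rate }\kappa_B^{n'-n}R_{b,\kappa_B}(n,n').
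\end{aligned}
\end{equation}
These rates are positive. We show below that they are finite, and that for $\kappa_A=\kappa_B=\nu$ they are the rates of Section \ref{sec2}.

The matrix $\kappa_B^{n'-n}J_{b,\kappa_B}(n,n')$ depends only on $\kappa_Bb$ and $\nu b+\kappa_B$. The right reservoir is therefore unchanged by $(b,\kappa_B)\mapsto(\kappa_B/\nu,\nu b)$, and we may assume without loss of generality that
\begin{equation}\label{wlog}
b<1\qquad\text{or}\qquad\kappa_B\ge\nu .
\end{equation}

Solutions of the reflection equation for higher spin are studied in \cite{ML}, and the classification of the stochastic ones in the non-compact case is listed as open in \cite{CFG}. We neither prove nor use that \eqref{newrates} comes from such a solution.

\subsection{Invariant measure}
Define $D_N$ and $\la\cdot\ra$ as before, now with $\kappa_0=\kappa_A$, $\kappa_N=\kappa_B$ and $\kappa_x=\nu$ for $0<x<N$. Let
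\[
h_A=\frac{(\kappa_At_1)_\infty}{(\nu t_1)_\infty},\qquad h_B=\frac{(t_N)_\infty}{(\nu t_N/\kappa_B)_\infty},\qquad h=h_Ah_B .
\]

\begin{theorem}\label{th3}
The process with reservoirs \eqref{newrates} does not explode and has a unique invariant probability measure $\mu_N$.
\begin{enumerate}
\item[(i)] If $\nu a<\kappa_B$, then
\begin{equation}\label{main3}
\mu_N(\eta)=\frac{w(\eta)\,\la\ut^\eta\,hG\ra}{\la hG^2\ra}.
\end{equation}
\item[(ii)] Suppose that $\kappa_B<\nu$, which is the only case in which {\rm(i)} leaves out some values of $a$. After multiplication by $(\nu a/\kappa_B)_\infty$, the numerator and the denominator of \eqref{main3} are power series in $a$ that converge for $|a|<1$. Their ratio has only removable singularities in $(0,1)$ and equals $\mu_N(\eta)$ for every $a\in(0,1)$.
\end{enumerate}
\end{theorem}

For $N\ge2$, formula \eqref{main3} is again the positive series \eqref{main}, with $w(\xi)$ replaced by
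\[
w_{\kappa_A}(\xi_1)\,w(\xi_2)\cdots w(\xi_{N-1})\,w_{\kappa_B}(\xi_N)\,(\nu/\kappa_B)^{\xi_N}.
\]

\section{Proof of Theorem \ref{th3}}\label{sec6}

\subsection{A single reservoir}

\begin{lemma}\label{resv}
Let $0<\kappa<1$ and $a>0$. Suppose that $a<1$, or that $\kappa\ge\nu$ and $a\kappa<1$. Put $h_\kappa(t)=(\kappa t)_\infty/(\nu t)_\infty$. Then $R=R_{a,\kappa}$ has finite entries and, for some constant $C$,
\[
\hat R=h_\kappa^{-1}\big(A^+_{\kappa,a/\kappa}+\Phi(\kappa t)\big)h_\kappa+C .
\]
\end{lemma}

\begin{proof}
Let $X_y$ be the space of functions on $\N$ with finite norm $\sup_ny^n|f(n)|$. The norm of $J$ on $X_y$ is the supremum over $n$ of
\begin{equation}\label{norm}
\sum_{n'}J(n,n')\,y^{n-n'}=\frac ay+\kappa y+q^n(1-y)\Big(\kappa-\frac{\nu a}y\Big).
\end{equation}
Take $y=1$ if $a<1$, and any $y\in(a,1/\kappa)$ otherwise. In both cases $\nu y<1$ and $\|J\|\le a/y+\kappa y<1+a\kappa$. Since $q^j(1+a\kappa)\le1+a\kappa q^{2j}$, the operators
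\[
Q_j=1+a\kappa q^{2j}-q^jJ=1+O(q^j)
\]
can be inverted by Neumann series. Thus \eqref{R} converges in norm, and $R$ differs by a constant from
\[
S=\sum_{j\ge0}(q^jJ-2a\kappa q^{2j})\,Q_j^{-1}.
\]

On generating functions $J$ acts by
\[
\hat JF(t)=\Big(\frac at+\kappa t\Big)F(t)-\Big(\frac at-\kappa\Big)(1-\nu t)\,F(qt).
\]
For small $z$ and $\lambda$ near $[0,1]$, let $\theta_\lambda\in X_y$ be the function with
\[
\hat\theta_\lambda(t)=\frac{(\nu t)_\infty\,(\lambda\kappa zt)_\infty}{(\lambda\kappa t)_\infty\,(zt)_\infty\,(\lambda az)_\infty\,(\lambda\kappa)_\infty}.
\]
It depends analytically on $\lambda$. The elementary identity
\[
\Big(1-\frac{\lambda a}t\Big)(1-\lambda\kappa zt)+\lambda\Big(\frac at-\kappa\Big)(1-zt)=(1-\lambda\kappa)(1-\lambda az)
\]
gives
\[
(1+a\kappa\lambda^2-\lambda J)\,\theta_\lambda=\theta_{q\lambda}.
\]
In particular $\theta_{q^j}=P_j\theta_1$, where $P_j=Q_0\cdots Q_{j-1}$. Write $\dot\theta_\lambda=\lambda\partial_\lambda\theta_\lambda$. Differentiating the last display at $\lambda=q^j$ and multiplying by $P_{j+1}^{-1}$, we get
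\[
P_j^{-1}\dot\theta_{q^j}-P_{j+1}^{-1}\dot\theta_{q^{j+1}}=(q^jJ-2a\kappa q^{2j})\,Q_j^{-1}\theta_1 .
\]
The operators $P_j^{-1}$ are uniformly bounded and $\dot\theta_{q^j}\to0$. Summing over $j$ therefore gives $S\theta_1=\dot\theta_1$.

Now $\hat\theta_1$ is a multiple of $g_\kappa(zt)/h_\kappa(t)$, and the generating function of $\dot\theta_1$ is
\[
[\Phi(az)-\Phi(\kappa zt)+\Phi(\kappa t)+\Phi(\kappa)]\,\hat\theta_1 .
\]
By \eqref{Ag}, this means that
\[
\hat S(F/h_\kappa)=h_\kappa^{-1}\big(A^+_{\kappa,a/\kappa}+\Phi(\kappa t)+\Phi(\kappa)\big)F
\]
for $F=g_\kappa(zt)$. Comparing powers of $z$ gives the same identity for all polynomials $F$. By continuity it holds for every $F$ holomorphic near $\{|t|\le y\}$. We conclude by taking $F=h_\kappa t^n$.
\end{proof}

Note that $t\partial_t\log h_\kappa=\Phi(\nu t)-\Phi(\kappa t)$. By Lemma \ref{resv} and \eqref{pm}, the left reservoir has the same off-diagonal entries as the first operator below. For the right reservoir, the factor $\kappa_B^{n'-n}$ amounts to the substitution $t\mapsto t/\kappa_B$, which gives the second operator:
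\begin{equation}\label{hatAB}
\begin{aligned}
\hat L_N^A&=h_A^{-1}A_1^-h_A+t_1\partial_{t_1}+\Phi(\nu t_1)-\Phi(a),\\
\hat L_N^B&=h_B^{-1}A_N^+h_B-t_N\partial_{t_N}+\Phi(t_N)-\Phi(\nu b).
\end{aligned}
\end{equation}
These operators are continuous on $\cA_1$ and on $\cA_\rho$ respectively, where $\rho=\min\{1,\kappa_B/\nu\}>\kappa_Bb$. We have $h_Ag(t_1)=g_{\kappa_A}(t_1)$ and $h_Bg(t_N)=g_{\kappa_B}(\nu t_N/\kappa_B)$, so by \eqref{Ag} both operators annihilate $G$. The corresponding matrices therefore have zero row sums, and \eqref{hatAB} has the correct diagonal entries as well. For $\kappa_A=\kappa_B=\nu$ we have $h_A=h_B=1$, and we read off the rates of Section \ref{sec2}.

The exit rate of the left reservoir is bounded, because $R_{a,\kappa_A}$ is bounded on $X_1$. For the right reservoir consider \eqref{norm}, with $(b,\kappa_B)$ in place of $(a,\kappa)$, as an affine function of $q^n\in[0,1]$. At $q^n=0$ it is smaller than $1+b\kappa_B$ for all $y\in(b,1/\kappa_B)$. At $q^n=1$ and $y=1/\kappa_B$ it equals $1+b\kappa_B-(1-\nu b)(1-\kappa_B)$. Hence $R_{b,\kappa_B}$ is bounded on $X_y$ for every $y<1/\kappa_B$ close enough to $1/\kappa_B$, and the exit rate from $n$ is at most $C_y(\kappa_By)^{-n}$. Altogether, the exit rates of the process grow subexponentially in $|\eta|$.

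\subsection{The case $\nu a<\kappa_B$}
Here $\rho>\rho_0$, and $h$ and $G$ are invertible elements of $\cA_\rho$. By \eqref{hatAB}, $\hat L_N$ is obtained from \eqref{hatL} by replacing $A_1^-$ with $h_A^{-1}A_1^-h_A$ and $A_N^+$ with $h_B^{-1}A_N^+h_B$. Set $K_N=h_B$, $K_x=1$ for $x<N$, and $H_x=h/K_x$. The operators $A_x^\pm$ commute with multiplication by functions that do not depend on $t_x$, so
\[
\hat L_N=\sum_{x=1}^N\big(H_x^{-1}A_x^-H_x+K_x^{-1}A_x^+K_x\big)+V .
\]
By \eqref{symx}, the form $\la hF_1\hat L_NF_2\ra$ is symmetric in $F_1,F_2$. Since $\hat L_NG=0$, the function $\tilde\mu(\eta)=w(\eta)\la\ut^\eta hG\ra$ solves $\tilde\mu L_N=0$, as in Section \ref{sec3}. It decays exponentially. It is not identically zero, because otherwise $\la FhG\ra=0$ for all $F\in\cA_\rho$, whereas $\la1\ra=1$. Lemma \ref{chain} proves (i).

\subsection{The general case}
Let $z=\nu/\kappa_B>1$. Let $\cK$ be the space of functions $F(t)/(zt)_\infty$ with $F$ holomorphic in the unit disc, with the topology inherited from $F$. We claim that, if $\beta b<1/z$, the map that sends $f$ to the function $u\mapsto\cB^{\alpha,\beta}_{u,b}[f]$, defined for small $u$, is a continuous map of $\cK$ into itself.

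For $f=\sum_nf_nt^n$ we have
\[
\cB^{\alpha,\beta}_{u,b}[f]=\sum_{k\ge0}w_\beta(k)\,u^k\sum_{j\ge0}w_\alpha(j)(\beta b)^j\,\frac{f_{k+j}}{w_{\alpha\beta}(k+j)} .
\]
So the map is a composition of three operations. The first and the last multiply the $n$-th Taylor coefficient by $1/w_{\alpha\beta}(n)$ and by $w_\beta(n)$. Since
\[
w_\beta(n)=\frac{(\beta)_\infty\,(q^{n+1})_\infty}{(q)_\infty\,(\beta q^n)_\infty},
\]
and likewise for $w_{\alpha\beta}$, both multipliers have the form $\sum_{i\ge0}c_iq^{in}$ with $\sum_i|c_i|<\infty$. These two operations are thus absolutely convergent combinations of the dilations
\[
f(t)\mapsto f(q^it)=\frac{(zt)_i\,F(q^it)}{(zt)_\infty},
\]
which are equicontinuous on $\cK$. The middle operation is
\[
f\mapsto\frac1{2\pi i}\oint_{|y|=r}g_\alpha(\beta b/y)\,\frac{yf(y)-uf(u)}{y-u}\,\frac{dy}y,\qquad \beta b<r<1/z .
\]
After multiplication by $(zu)_\infty$ the integrand is holomorphic in $|u|<1$, so this operation is also continuous on $\cK$. This proves the claim. The proof is unchanged if $f$ depends holomorphically on further variables.

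We have $\gamma_xb\le\kappa_Bb<1/z$, so we can apply the claim for $x=N,\dots,1$. It follows that $F\mapsto(za)_\infty\la F/(zt_N)_\infty\ra$ maps $\cA_1$ continuously into the holomorphic functions of $a$ in the unit disc. Since $(zt_N)_\infty hG\in\cA_1$, the functions
\[
\tilde\mu_a(\eta)=(za)_\infty\,w(\eta)\,\la\ut^\eta hG\ra
\]
extend holomorphically to $|a|<1$ and decay exponentially in $|\eta|$, locally uniformly in $a$.

The first line of \eqref{hatAB} sends each monomial to a function that is holomorphic in $(t_1,a)$ on the unit bidisc. Hence, for fixed $\eta'$, the entries $L_N(\eta,\eta')$ are holomorphic in $a$ and grow subexponentially in $|\eta|$, locally uniformly in $a$. The equations $\tilde\mu_aL_N=0$, which hold for $0<a<1/z$, therefore hold on the whole disc.

Fix $a_0\in(0,1)$, and let $k<\infty$ be the smallest order of vanishing at $a_0$ among the functions $a\mapsto\tilde\mu_a(\eta)$. Then $\lim_{a\to a_0}(a-a_0)^{-k}\tilde\mu_a$ is a nonzero solution of the stationarity condition at $a_0$. It decays exponentially by the Cauchy estimates. By Lemma \ref{chain} it is a nonzero multiple of the invariant probability measure. This proves (ii).

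\section{Asymmetric heat conduction model with arbitrary spin}\label{sec7}

\subsection{The model}
Fix $s,\sigma,T_A,T_B>0$, and set
\[
[z]=\frac{1-e^{-\sigma z}}\sigma,\qquad W_i(z)=\frac{[z]^{2si-1}}{\Gamma(2si)} .
\]
A configuration is a vector of energies $z\in(0,\infty)^N$. With the convention $\delta_0=\delta_{N+1}=0$, the generator acts on bounded Lipschitz functions by
\begin{align*}
\mathcal L_Nf(z)={}&\sum_{x=1}^N\int_0^{z_x}\frac{dy}{[y]}\,\frac{W_1(z_x-y)}{W_1(z_x)}\Big\{f(z-y\delta_x+y\delta_{x+1})-f(z)\\
&\hspace{3.4cm}+e^{-2s\sigma y}\big(f(z-y\delta_x+y\delta_{x-1})-f(z)\big)\Big\}\\
&+\int_0^\infty\frac{dy}{[y]}\Big\{e^{-y/T_A}\big(f(z+y\delta_1)-f(z)\big)+e^{-y/T_B}\big(f(z+y\delta_N)-f(z)\big)\Big\}.
\end{align*}
As $\sigma\to0$ this becomes the heat conduction model of \cite{FGK,FFG}. As in \cite{CFGGT}, we do not construct the process, and invariance is understood at the level of the generator.

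\subsection{Invariant measure}
For $\zeta\in(0,\infty)^N$ define
\[
\mathcal D_N(\zeta)=\int d\underline y\;e^{-\frac{|\zeta|-|\underline y|}{T_A}-\frac{|\underline y|}{T_B}}\prod_{x=1}^Ne^{-2s\sigma(N-x)y_x}\,\frac{W_1(y_x)\,W_{N+1-x}(n_x-y_x)}{W_{N+2-x}(n_x)},
\]
where $n_x=\zeta_x+\sum_{x'>x}(\zeta_{x'}-y_{x'})$ and the integral is over $0<y_x<n_x$.

\begin{theorem}\label{th4}
The formula
\begin{equation}\label{main4}
\mu_N(z)=\frac1{\mathcal Z_N}\int_{(0,\infty)^N}d\xi\;\mathcal D_N(z+\xi)\prod_{x=1}^NW_1(z_x)\,W_1(\xi_x)
\end{equation}
defines a probability density for some $\mathcal Z_N\in(0,\infty)$, and $\int\mu_N(z)\,\mathcal L_Nf(z)\,dz=0$ for every bounded Lipschitz function $f$.
\end{theorem}

\section{Proof of Theorem \ref{th4}}

We take the limit $\varepsilon\to0$ in Theorem \ref{th1}, with
\[
q=e^{-\sigma\varepsilon},\qquad a=e^{-\varepsilon/T_A},\qquad \nu b=e^{-\varepsilon/T_B}.
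\]
The constants below do not depend on $\varepsilon\le1$.

For fixed $p>0$ we have, uniformly in $n\ge0$,
\begin{equation}\label{west}
C^{-1}[\varepsilon(n+1)]^{p-1}\le[\varepsilon]^{p-1}w_{q^p}(n)\le C\,[\varepsilon(n+1)]^{p-1},
\end{equation}
and the middle term tends to $[z]^{p-1}/\Gamma(p)$ when $\varepsilon n\to z>0$. Indeed, the function $\ell(x)=\log(1-q^x)$ satisfies $|\ell''(x)|\le x^{-2}$. The logarithm of $[\varepsilon]^{p-1}w_{q^p}(n)/[\varepsilon(n+1)]^{p-1}$ equals
\[
\sum_{i=1}^n\Big\{\ell(i+p-1)-\ell(i)-(p-1)\big(\ell(i+1)-\ell(i)\big)\Big\},
\]
whose terms are $O(i^{-2})$ uniformly in $q$. This gives \eqref{west}. The limit follows from dominated convergence and Euler's product for $\Gamma$.

Since $[z]$ is comparable to $\min\{z,1\}$, the estimate \eqref{west} gives
\[
\sum_{j=0}^n\frac{w_{q^p}(j)\,w_{q^{p'}}(n-j)}{w_{q^{p+p'}}(n)}\le C(1+\varepsilon n).
\]
Hence, with $T=\max\{T_A,T_B\}$,
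\begin{equation}\label{Dest}
D_N(\zeta)\le C(1+\varepsilon|\zeta|)^Ne^{-\varepsilon|\zeta|/T}.
\end{equation}
Moreover $D_N(\zeta^\varepsilon)\to\mathcal D_N(\zeta)$ whenever $\varepsilon\zeta^\varepsilon\to\zeta\in(0,\infty)^N$. To see this, perform the sums in \eqref{D} one at a time. Each is a Riemann sum, and by \eqref{west} the neighborhoods of its two endpoints give a uniformly small contribution.

By \eqref{west} we also have $[\varepsilon]^{2s-1}w(\lfloor z/\varepsilon\rfloor)\le C(1+z^{2s-1})$. Together with \eqref{Dest}, this lets us apply dominated convergence in both layers. If $\mu^\varepsilon$ denotes the measure \eqref{main}, then $\varepsilon^{-N}\mu^\varepsilon(\lfloor z/\varepsilon\rfloor)$ converges to \eqref{main4} in $L^1\big((1+|z|)^2dz\big)$.

Finally let $f_\varepsilon(\eta)=f(\varepsilon\eta)$. The rescaled rates are
\[
(1-q)\,r(n,k)=\frac{[\varepsilon]}{[\varepsilon k]}\,\frac{w(n-k)}{w(n)},
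\]
and a jump of size $k$ changes $f_\varepsilon$ by at most $C\varepsilon k\le C(1+\varepsilon k)[\varepsilon k]$. By \eqref{west},
\[
|(1-q)L_Nf_\varepsilon(\eta)|\le C(1+\varepsilon|\eta|)^2 ,
\]
and the same Riemann sum argument gives $(1-q)L_Nf_\varepsilon(\lfloor z/\varepsilon\rfloor)\to\mathcal L_Nf(z)$ for $z\in(0,\infty)^N$. We can thus pass to the limit in $\sum_\eta\mu^\varepsilon(\eta)\,(1-q)L_Nf_\varepsilon(\eta)=0$. This proves Theorem \ref{th4}.

\section{Some applications}

We return to the model of Section \ref{sec2}. The positivity of \eqref{main} gives a strong form of decoupling away from the right reservoir, with an error that is multiplicative and uniform over all configurations.

\begin{theorem}\label{th5}
There are constants $C$ and $d_0$, depending only on $q,s,a,b$, such that for all $N>d\ge d_0$ and all $\eta\in\Omega_N$,
\[
\left|\frac{\mu_N(\eta)}{\mu_d(\eta_{N-d+1},\dots,\eta_N)\,\prod_{x=1}^{N-d}\pi_a(\eta_x)}-1\right|\le C\nu^d .
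\]
\end{theorem}

\begin{proof}
We have $\varphi_{\nu,\gamma}(j|n)\le C\gamma^j$, with $C$ independent of $\gamma$, $j$ and $n$. If $\gamma\max\{1,b/a\}\le1/2$, it follows that
\[
\sum_{j=0}^n\varphi_{\nu,\gamma}(j|n)\,(b/a)^j=1+O(\gamma)
\]
uniformly in $n$. In \eqref{D} we sum successively over $j_1,\dots,j_{N-d}$. Since all terms are positive and $\sum_{x\le N-d}\gamma_x=O(\nu^d)$, we obtain
\[
D_N(\zeta)=\big(1+O(\nu^d)\big)\,a^{\zeta_1+\dots+\zeta_{N-d}}\,D_d(\zeta_{N-d+1},\dots,\zeta_N),
\]
uniformly in $N$ and $\zeta$. Inserting this in \eqref{main} and normalizing gives the claim.
\end{proof}

Thus, for fixed $q<1$, the left reservoir determines the bulk for every value of $b$, and the long range correlations of the harmonic model disappear.

To conclude, we recover the symmetric results. Let $q\to1$ with $s$ and $a\ne b$ in $(0,1)$ fixed. The $q$-Hahn laws become beta-binomial, so $\cB^{q^p,q^{p'}}_{u,v}$ converges to the law of $u+(v-u)Y$, where $Y$ has a Beta$(p,p')$ distribution. Hence $\la\cdot\ra$ converges to the law on monotone sequences between $a$ and $b$ with density proportional to $\prod_{x=0}^N|t_{x+1}-t_x|^{2s-1}$. At the same time $G^2\to\prod_x(1-t_x)^{-4s}$. The bounds $D_N(\zeta)\le\max\{a,b\}^{|\zeta|}$ and \eqref{west} justify the passage to the limit in \eqref{main2}. In the variables $\theta_x=t_x/(1-t_x)$ the Jacobian and the change in the differences absorb the factor $G^2$, and the mixing density becomes proportional to $\prod_{x=0}^N|\theta_{x+1}-\theta_x|^{2s-1}$. This is the ordered Dirichlet law of \cite{CFFGR}, and for $s=1/2$ it is the law of the uniform order statistics found in \cite{CFGGT}.

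\end{document}
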